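\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\alpha}
\newcommand{\n}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\pd}{\partial}
\newcommand{\X}{\times}
\newcommand{\Xx}{\mathcal X}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Links with split traces that cannot be split by handleslides}
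\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-component link in $S^3$ whose trace is the boundary connected sum of two knot traces, but which is not handleslide equivalent, even stably, to a split link. This answers a question of Lidman, Oliveira-Smith, and Zupan. One of the two knots can be the 0-framed trefoil, or an unknot with any nonzero framing. We also show that passing between two links with diffeomorphic traces can require arbitrarily many 1-handles at once. The Generalized Property R Conjecture itself remains open.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline}\label{sec:outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A framed link $L\subset S^3$ determines a closed 3-manifold $M_L$, by Dehn surgery, and a compact 4-manifold $X_L$, its \emph{trace}, by attaching 2-handles to $B^4$. Handleslides change neither one. When $M_L$ is a connected sum, it is therefore natural to ask whether $L$ can be slid to a split link. The best known instance is the Generalized Property R Conjecture (GPRC), which predicts that an $n$-component link with surgery $\#^n(S^1\X S^2)$ can be slid to an unlink. Gabai proved this for $n=1$~\cite{Gabai}. For $n\geq 2$ it is open; see~\cite{Diao} for a recent account.

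There are two standard ways to relax handleslide equivalence. Links are \emph{stably equivalent} if they are related by handleslides and by adding or deleting split 0-framed unknots. They are \emph{weakly equivalent} if we may also add or delete \emph{Hopf pairs}, that is, cancelling pairs of a 1-handle and a 2-handle. By Cerf theory, links with diffeomorphic traces are weakly equivalent~\cite{Cerf,LOZ}. The potential counterexamples of Gompf, Scharlemann, and Thompson are weakly equivalent to unlinks, and are expected not to be stably equivalent to them~\cite{GST}. To confirm an expectation of this kind, one needs an obstruction that does not come from the trace. Meier and Zupan proposed to look for one in trisections. They assigned a trisection to a link and an \emph{admissible} Heegaard surface, and translated the stable GPRC into a statement about stabilizations~\cite{MZ}, building on~\cite{GK,MSZ}.

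Lidman, Oliveira-Smith, and Zupan recently found two-component links that surger to a connected sum of two homology $S^1\X S^2$'s and cannot be slid to split links~\cite{LOZ}. In their examples one summand is not surgery on a knot, so the links are not even weakly equivalent to split links. They asked for an example that is weakly equivalent, but not handleslide equivalent, to a split link~\cite[Question~1.7]{LOZ}. Our first theorem provides one, and also rules out stable equivalence.

\begin{theorem}\label{main1}
Let $J$ be a 0-framed trefoil. There are a 0-framed knot $K$ and a 0-framed two-component link $L$ such that $X_L\cong X_K\natural X_J$, but $L$ is not stably equivalent to any split two-component link.
\end{theorem}

The stable GPRC concerns splitting off unknots with framing zero. For every other framing, the corresponding splitting statement fails, even when the trace is known to split.

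\begin{theorem}\label{main2}
Let $J$ be an unknot with framing $p\neq 0$. There are a 0-framed knot $K$ and a framed two-component link $L$ such that $X_L\cong X_K\natural X_J$, but $L$ is not stably equivalent to any split two-component link.
\end{theorem}

In these examples, a Hopf pair is unavoidable. One might hope that a single Hopf pair, reused as often as necessary, is always enough. In fact no bounded number is enough.

\begin{theorem}\label{main3}
Let $n\geq 1$, and let $J$ be an unknot with framing $\pm1$. There are a framed $(n+1)$-component link $L$ and a 0-framed $n$-component link $L_0$ with the following properties.
\begin{enumerate}
\item The links $L$ and $L_0\sqcup J$ are related by handleslides using $n$ Hopf pairs. In particular, their traces are diffeomorphic.
\item If at most $n-1$ Hopf pairs are present at any one time, then no weak equivalence takes $L$ to a link with a nonempty split sublink whose surgery is $S^3$.
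\end{enumerate}
\end{theorem}

Any number of 0-framed unknots is allowed in (2). The same links show that Kirby's theorem~\cite{Kirby} can require arbitrarily many simultaneous blow-ups for links with diffeomorphic traces (Corollary~\ref{cor:blowup}). We do not settle the GPRC, and we do not settle the case $p=0$ of Theorem~\ref{main2}.

In Section~\ref{sec:moves}, we record how the meridians of a link change under Kirby moves. They change by Andrews--Curtis moves~\cite{AC}, as observed in~\cite{GST}. For the links in the GPRC, this leads to the Andrews--Curtis Conjecture in a free group, and finite quotients give no information beyond the abelianization~\cite{BLM}. We will instead arrange for $\pi_1(M_L)$ to have a large family of representations to $\SU(3)$.

In Section~\ref{sec:admissible}, we use an admissible surface for $J$ to build links whose traces split and whose meridians are prescribed in a quotient of $\pi_1(M_L)$. Cancelling 1-handles in two ways to produce links with the same trace is an idea of Akbulut~\cite{Akbulut}; see also~\cite{MP}. Our method of prescribing a quotient extends that of Gonz\'alez-Acu\~na and Johnson~\cite{GA,Johnson}. Section~\ref{sec:gauge} supplies the quotients, as subgroups of gauge groups.

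In Section~\ref{sec:split}, we obstruct splitting by a degree argument, in the tradition of Gerstenhaber--Rothaus~\cite{GR} and Howie~\cite{Howie}. In Section~\ref{sec:hopf}, we count Hopf pairs by combining a mod~3 Euler class with a patching argument modeled on Milnor's~\cite{Milnor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kirby moves and meridians}\label{sec:moves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Manifolds are smooth and oriented, and framings are integral. Let $Y_l=\#^l(S^1\X S^2)$, with $Y_0=S^3$, and let $W\subset Y_1$ be the knot $S^1\X\{\mathrm{pt}\}$. All framings of $W$ are related by diffeomorphisms of $Y_1$. A \emph{diagram} is a framed link $D$ in some $Y_l$. We write $|D|$ for its number of components and $M_D$ for the result of surgery. We consider four kinds of moves; see~\cite{GS} for background.
\begin{enumerate}[(a)]
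\item Perform a handleslide, an isotopy, or an orientation-preserving diffeomorphism of $Y_l$.
\item Add or delete a split 0-framed unknot.
\item Add or delete a Hopf pair; that is, pass between $D\subset Y_l$ and $D\sqcup W\subset Y_l\# Y_1$.
\item Blow up or down; that is, add or delete a split $\pm1$-framed unknot.
\end{enumerate}
Stable equivalence is generated by (a) and (b), and weak equivalence by (a), (b), and (c). The number of Hopf pairs present in a diagram in $Y_l$ is $l$. Define the \emph{excess} of $D$ to be
\[ \ex(D)=|D|-b_1(M_D). \]
Moves (a) and (b) preserve the excess. Adding a Hopf pair or blowing up increases it by one.

Two tuples $(r_1,\dots,r_m)$ in a group are \emph{AC-equivalent} if they are related by permutations and by moves that replace one entry $r_i$ with $r_ir_j$ (where $j\neq i$), with $r_i^{-1}$, or with a conjugate of $r_i$. These moves preserve the normal closure $\nc{r}$ of the tuple. They allow us to multiply an entry by any element of the normal closure of the other entries. Homomorphisms preserve AC-equivalence, and moves can be lifted along surjections.

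The meridians of $D$ form a tuple $m(D)$ in $\pi_1(M_D)$, well defined up to AC-equivalence. We write $1^j$ for a string of $j$ trivial entries, and $x=(x_1,\dots,x_k)$ for a basis of the free group $F_k$.

\begin{lemma}\label{lem:AC}
Suppose that $D'$ is obtained from $D$ by moves \textup{(a)--(d)}, through diagrams of excess at most $\ex(D)+j$. Let $j'=j+\ex(D)-\ex(D')$. Then for some $k$ and $k'$, there is an isomorphism
\[ \varphi\colon\pi_1(M_{D'})*F_{k'}\to\pi_1(M_D)*F_k \]
taking $(m(D'),1^{j'},x')$ to a tuple that is AC-equivalent to $(m(D),1^j,x)$.
\end{lemma}

\begin{proof}
Let $D_0,\dots,D_s$ be the diagrams in the sequence, and fix $B\geq\max_t b_1(M_{D_t})$. To $D_t$ we assign the group $\pi_1(M_{D_t})*F_{B-b_1(M_{D_t})}$ and the tuple
\[ \bigl(m(D_t),\,1^{\ex(D)+j-\ex(D_t)},\,x\bigr). \]
It suffices to check that each move induces an isomorphism of these groups that respects the AC-classes of the tuples.

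The meridians are the attaching circles of the dual 2-handles. Turned upside down, a slide of one handle over a second is a slide of the second dual handle over the first. Thus a handleslide multiplies one meridian by a conjugate of another meridian or its inverse. Adding a 0-framed unknot adds a free factor $\Z$ generated by the new meridian, which takes the place of one of the $x_i$. Adding a Hopf pair or blowing up leaves the surgered manifold unchanged and adds a nullhomotopic meridian, which takes the place of a trivial entry.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible surfaces and links with split traces}\label{sec:admissible}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $J\subset S^3$ be a framed knot. As in~\cite{MZ}, a Heegaard surface $\Sigma$ with $S^3=H_\A\cup_\Sigma H_\n$ is \emph{admissible} if $J$ lies in a core of $H_\n$. Fix such a surface, of genus $n+1\geq 2$. One exists whenever $J$ has tunnel number at most $n$. Surgery on $J$ turns $H_\n$ into a handlebody $H_\g$, and $M_J=H_\A\cup H_\g$.

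Choose cut systems $\A$, $\n$, $\g$ for these handlebodies so that $\n_i=\g_i$ for $i\leq n$, while $\n_{n+1}$ meets $\g_{n+1}$ once. Let $h_1,\dots,h_{n+1}$ be the basis of $\pi_1(H_\A)$ dual to $\A$, and let $R_j$ be the word represented by $\g_j$. Then
\[ \pi_1(M_J)=\langle h_1,\dots,h_{n+1}\mid R_1,\dots,R_{n+1}\rangle. \]

\subsection{Cancelling links}

Let $V$ be obtained from $H_\n\X[0,1]$ by attaching a 2-handle along $J\X\{1\}$. This handle cancels a 1-handle, so $V\cong\natural^n(S^1\X B^3)$. Its boundary is $Y=H_\n\cup_\Sigma H_\g\cong Y_n$, where we regard $\Sigma\X[0,1]$ as a bicollar of $\Sigma$. The belt spheres $S_1,\dots,S_n$ of the remaining 1-handles are the unions of the disks bounded by $\n_i=\g_i$ on the two sides of $\Sigma$.

Call a framed link $K=K_1\cup\dots\cup K_n$ in the interior of $H_\n$ \emph{cancelling} if this sphere system can be isotoped in $Y$ so that $K_i$ meets $S_j$ transversely in $\delta_{ij}$ points. In this case, attaching 2-handles to $V$ along $K$ gives $B^4$. The curves $\A\subset\Sigma$, with their surface framing, then form an $(n+1)$-component framed link $L\subset\pd B^4=S^3$. We also let $L_0$ be the mirror image of the framed link $K\subset H_\A\cup H_\n=S^3$. The manifold $M_{L_0}$ contains a copy of $H_\A$, and we write $h_i'$ for the image of $h_i$ in $\pi_1(M_{L_0})$.

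\begin{lemma}\label{lem:trace}
Suppose that $K$ is cancelling.
\begin{enumerate}
\item $X_L\cong X_{L_0}\natural X_J$.
\item In $\pi_1(M_L)=\pi_1(M_{L_0})*\pi_1(M_J)$, we have $m(L)=(h_i'h_i^{-1})_{i=1}^{n+1}$.
\item Suppose that $J$ is a $\pm1$-framed unknot, and that $(\A,\n,\g)$ is the $n$-fold stabilization of its genus one diagram. Then $L$ and $L_0\sqcup J$ are related by handleslides using $n$ Hopf pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The handlebody $H_\A$ is the union of a ball and thickened disks bounded by $\A$. After taking the product with $[0,1]$, each thickened disk becomes a 2-handle attached to $V$ along a curve of $\A$, with the surface framing. Let $B^3\subset S^3$ be the complement of the ball. Then
\[ V\cup(\text{2-handles along }\A)=(B^3\X[0,1])\cup(\text{2-handle along }J\X\{1\})=X_J. \]
The link $K$ lies in $B^3\X\{0\}$, so attaching 2-handles along $K$ gives $X_{L_0}\natural X_J$. Attaching them before the handles along $\A$ gives $X_L$. This proves (1).

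In the boundary, the surgery solid torus for $\A_i$ is the union of two copies of the $i$th thickened disk, one in the punctured $M_{L_0}$ and one in the punctured $M_J$. Its core runs along $h_i'$ and returns along $h_i$. The core is isotopic to the meridian of $\A_i$, which proves (2).

For (3), consider the diagram $\A\cup K\subset Y$. Slide $\A$ over $K$ to remove its intersections with the isotoped spheres. The result is $L$ together with $n$ Hopf pairs. On the other hand, $\A_i$ meets $\n_j$ in $\delta_{ij}$ points, so $\A\subset Y$ consists of $n$ Hopf pairs and a split copy of $J$. Surgery on $\A$ gives $S^3$, in which $K$ is a copy of $L_0$. Isotope $K$ in this $S^3$ into a small ball that misses the surgery solid tori. Each crossing of one of their cores is a slide of $K$ over $\A$. The result is $L_0\sqcup J$ together with $n$ Hopf pairs.
\end{proof}

\subsection{Prescribing the meridians}

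A cancelling link may be arbitrarily complicated away from one system of spheres. This leaves enough freedom to prescribe a quotient of $\pi_1(M_{L_0})$.

\begin{proposition}\label{prop:realize}
Let $\Pi$ be a finitely generated perfect group that is normally generated by $n$ elements. Let $b=(b_1,\dots,b_{n+1})$ be a tuple in $\Pi$ such that $R_1(b),\dots,R_{n+1}(b)$ normally generate $\Pi$. Then there is a cancelling link $K$ such that $L_0$ has zero linking matrix, and there is a surjection $\rho\colon\pi_1(M_{L_0})\to\Pi$ with $\rho(h_i')=b_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_n$ normally generate $\Pi$. Attach 2-cells along the $u_i$ to an Eilenberg--MacLane complex $B\Pi$, obtaining a simply connected complex $\Xx$. Let $p_i$ be the center of the $i$th new cell. Define $f\colon H_\A\to B\Pi$ by $h_i\mapsto b_i$. We will extend $f|_\Sigma$ to a map $H_\n\to\Xx$, and obtain $K_i$ from $f^{-1}(p_i)$.

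\smallskip
\emph{Step 1: Choosing the spheres.}
The group $\Pi$ is perfect and is generated by the conjugates of the $R_j(b)$. Hence every element is a product of conjugates of the $R_j(b)^{\pm1}$ in which each $j$ has exponent sum zero. In particular, there are identities
\begin{equation}\label{eq:identity}
u_i=\prod_l w_{il}\,R_{j(i,l)}(b)^{\pm1}\,w_{il}^{-1},\qquad 1\leq i\leq n,
\end{equation}
in which $R_j(b)$ has exponent sum $\delta_{ij}$.

View $H_\g\subset Y$ as a thin neighborhood of a wedge of circles dual to $\g$. The sphere $S_i$ meets this graph once, on the $i$th circle. The complement of the spheres is connected, so finger moves let us add any number of oppositely signed pairs of intersections of $S_i$ with any circle, keeping the spheres disjoint. We may thus arrange that the boundary of the planar surface $P_i=S_i\cap H_\n$ consists of one parallel copy of $\g_{j(i,l)}$, with the appropriate orientation, for each factor of~\eqref{eq:identity}.

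By~\eqref{eq:identity}, the map $f|_{\pd P_i}$ extends to a map from $P_i$ minus a disk to $B\Pi$, sending the new boundary curve to $u_i^{\pm1}$. Send the disk over the $i$th new cell. Now $f|_{P_i}$ hits $p_i$ once, transversely, and misses the other $p_j$.

\smallskip
\emph{Step 2: Extending the map.}
Cut $H_\n$ along the $P_i$ to obtain a 3-manifold $\Omega$. It is connected, since it is the complement of a neighborhood of a graph in $Y$ cut along the spheres. The map $f$ is defined on $\pd\Omega$. Since $\Xx$ is simply connected, the only obstruction to extending it over $\Omega$ is
\[ f_*[\pd\Omega]\in H_2(\Xx)\cong\pi_2(\Xx). \]
The two copies of each $P_i$ cancel, so this class equals $\pm f_*[\Sigma]$. It vanishes because $f|_\Sigma$ extends over $H_\A$.

We therefore obtain $f\colon H_\n\to\Xx$, which we take to be a product near each $P_i$ and transverse to the points $p_i$. Then $K_i=f^{-1}(p_i)$ is a closed, oriented, framed 1-manifold, possibly disconnected, that meets $S_j$ in $\delta_{ij}$ points. Since $\Xx\setminus\{p_1,\dots,p_n\}$ deformation retracts to $B\Pi$, we also obtain a homomorphism
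\[ \rho\colon\pi_1(S^3\setminus K)\to\Pi. \]
It sends $h_i$ to $b_i$, the meridians of $K_i$ to conjugates of $u_i$, and all framing curves to $1$. The remaining steps take place in the interior of $\Omega$ and preserve these properties.

\smallskip
\emph{Step 3: Linking numbers.}
Let $\lambda_{ij}$ be the linking number in $S^3$ of $K_i$ with the framing pushoff of $K_j$. Since $H_1(\Pi)=0$, the map $H_2(\Xx)\to H_2(\Xx,B\Pi)=\Z^n$ is onto. So there are maps $\sigma_i\colon S^2\to\Xx$ hitting $p_j$ algebraically $\delta_{ij}$ times. Take any framed link with linking matrix $(-\lambda_{ij})$, and compose its Pontryagin--Thom map $S^3\to\bigvee^nS^2$ with $\bigvee\sigma_i$. The preimages of the $p_j$ under the composite again have linking matrix $(-\lambda_{ij})$. Adding this element of $\pi_3(\Xx)$ to $f$ in a small ball, we arrange that all $\lambda_{ij}=0$.

\smallskip
\emph{Step 4: Connecting the components.}
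Finitely many conjugates of the $u_i$ generate $\Pi$. For each such conjugate of $u_i$, add a split 0-framed unknot to $K_i$, and extend $\rho$ by sending its meridian to that conjugate. Now $\rho$ is surjective on $\pi_1(\Omega\setminus K)$.

Suppose that $C$ and $C'$ are distinct components of $K_i$, and join them by an arc in $\Omega$. The meridians at the two ends of the arc, compared along the arc, have conjugate images in $\Pi$. By surjectivity, we may reroute the arc in $\Omega\setminus K$ so that the images are equal. Form the oriented band sum of $C$ and $C'$ along this arc.

Consider the resulting saddle cobordism in $S^3\X[0,1]$. The fundamental group of its complement is the quotient of $\pi_1(S^3\setminus K)$ that identifies the two meridians. Hence $\rho$ extends over this complement, and restricts to the complement of the new link. The new link group also surjects onto the group of the cobordism, and the same holds with $\Omega$ in place of $S^3$. So $\rho$ remains surjective on $\pi_1(\Omega\setminus K)$.

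The framings of $C$ and $C'$ extend over the pair of pants in the cobordism, and this determines a framing of the band sum. A pushoff of the pair of pants shows that the new framing curve is a product of conjugates of the old ones, so $\rho$ kills it. The $\lambda_{ij}$ are invariant under framed cobordism.

Repeating this operation makes each $K_i$ connected. Then $K$ is cancelling and has zero linking matrix. Since $\rho$ kills the framing curves, it descends to $\pi_1(M_{L_0})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perfect subgroups of gauge groups}\label{sec:gauge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $G=\SU(3)$, and $Z\cong\Z/3$ is its center. Let $N$ be a closed manifold, and fix a locally trivial bundle of groups over $N$ with fiber $G$. Let $\Gamma$ be the identity component of its group of continuous sections, in the uniform topology. For the trivial bundle, $\Gamma$ is the group of nullhomotopic maps $N\to G$.

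For a closed set $A\subset N$, let $\Gamma_A$ be the normal subgroup of elements of $\Gamma$ that equal $1$ on $A$. A finite tuple in $\Gamma$ is \emph{noncentral on $A$} if at each point of $A$, some entry takes a noncentral value.

We use two elementary facts. First, an element of $G$, viewed as a constant section over a relatively compact open subset of a trivializing chart, extends to an element of $\Gamma$. To see this, multiply a logarithm by a cutoff function. Second, given a finite open cover of $N$ and $\delta>0$, the group $\Gamma$ is generated by sections that are $\delta$-close to $1$ and supported in a member of the cover. Indeed, $\Gamma$ is generated by the sections $\exp\xi$ with $\xi$ small, and $\exp\xi=\prod_a\exp(\phi_a\xi)$ for a partition of unity $\{\phi_a\}$.

\begin{lemma}\label{lem:normal}
If $r$ is noncentral on $A$, then $\Gamma=\nc{r}\,\Gamma_A$.
\end{lemma}

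\begin{proof}
It suffices to find, for each $y\in N$, a neighborhood $O$ such that all sections supported in $O$ and sufficiently close to $1$ lie in $\nc{r}\,\Gamma_A$. If $y\notin A$, take $O$ disjoint from $A$.

If $y\in A$, work in a chart around $y$, and choose $i$ so that $c=r_i(y)$ is noncentral. The adjoint representation is irreducible and $1-\Ad c\neq0$. Hence there are $t_1,\dots,t_q\in G$ such that the images of the maps $\Ad(t_l)(1-\Ad c)$ span $\su(3)$. Define
\[ \Phi(w_1,\dots,w_q;c')=\prod_{l=1}^q t_l\,[w_l,c']\,t_l^{-1}. \]
Then $\Phi(1,\dots,1;c')=1$ for all $c'$, and $\Phi$ is a submersion in the variables $w_l$ at $(1,\dots,1;c)$. The implicit function theorem gives continuous functions $w_l(s,c')$, defined near $(1,c)$, with $\Phi(w(s,c');c')=s$ and $w_l(1,c')=1$.

Choose $O$ so that $r_i$ is close to $c$ on $O$, and extend the constants $t_l$ from $O$ to elements of $\Gamma$. If a section $s$ is supported in $O$ and close to $1$, then so are the sections $w_l(s,r_i)$. The formula for $\Phi$ then expresses $s$ as an element of $\nc{r_i}$.
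\end{proof}

Proposition~\ref{prop:realize} requires a finitely generated group. We cannot simply adjoin the conjugators from Lemma~\ref{lem:normal}, since these must in turn lie in the normal closure of $r$. The next lemma resolves this difficulty, and it is the reason we use $\SU(3)$ rather than $\SU(2)$.

\begin{lemma}\label{lem:finite}
There is a finite set $S\subset\Gamma$ with the following property. Every finite subset of $\Gamma$ lies in a finitely generated perfect subgroup $H$ that contains $S$ and is normally generated by $S$.
\end{lemma}

\begin{proof}
Let $d(\theta)=\diag(e^{i\theta},e^{-i\theta},1)$. Let $\sigma,\tau\in G$ be the negatives of the permutation matrices of $(2\,3)$ and $(1\,3)$. Then
\begin{equation}\label{eq:root}
\sigma d(\theta)\sigma^{-1}\cdot\tau d(\theta)\tau^{-1}=\diag(e^{i\theta},1,e^{-i\theta})\diag(1,e^{-i\theta},e^{i\theta})=d(\theta).
\end{equation}
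Choose $t_1,\dots,t_8\in G$ so that the vectors $\Ad(t_l)d'(0)$ form a basis of $\su(3)$. Then $(\theta_l)\mapsto\prod_lt_ld(\theta_l)t_l^{-1}$ is a local diffeomorphism $\mathbb R^8\to G$ at the origin.

Cover $N$ by finitely many open sets $O_a$, each relatively compact in a trivializing chart. Call a section \emph{elementary} if it has the form $t_ld(\theta)t_l^{-1}$ in the $a$th chart, where $\theta$ is a continuous real function supported in $O_a$. The elementary sections generate $\Gamma$. For each $a$ and $l$, extend the constants $t_l\sigma t_l^{-1}$ and $t_l\tau t_l^{-1}$ from $O_a$ to elements of $\Gamma$, and let $S$ be the set of these extensions. By~\eqref{eq:root}, every elementary section $c$ satisfies
\begin{equation}\label{eq:elem}
c=scs^{-1}\cdot s'c\,s'^{-1}\qquad\text{for some }s,s'\in S.
\end{equation}

Given a finite set $E\subset\Gamma$, write each element of $E\cup S$ as a product of elementary sections. Let $H$ be generated by the finitely many sections that occur. Then $H$ contains $E\cup S$. By~\eqref{eq:elem}, each generator satisfies $c=c^2$ both in the abelianization of $H$ and in $H/\nc{S}$. So both quotients are trivial.
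\end{proof}

For a subgroup $H\leq\Gamma$, write $H_A=H\cap\Gamma_A$.

\begin{proposition}\label{prop:group}
Let $r$ be noncentral on $A$, let $r'$ be noncentral on $A'$, and let $E\subset\Gamma$ be finite. Then there is a finitely generated perfect subgroup $H\leq\Gamma$, containing $E$, $r$, and $r'$, such that $r$ normally generates $H/H_A$ and $r'$ normally generates $H/H_{A'}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal}, each element of $S$ is a product of conjugates of the $r_i^{\pm1}$ and an element of $\Gamma_A$. It also has such an expression in terms of $r'$ and $\Gamma_{A'}$. Enlarge $E$ to contain $r$, $r'$, and all the conjugators and elements of $\Gamma_A$ and $\Gamma_{A'}$ in these expressions. Apply Lemma~\ref{lem:finite} to obtain $H$. The normal subgroup of $H$ generated by $r$ and $H_A$ contains $S$, so it is all of $H$. The same holds for $r'$ and $H_{A'}$.
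\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructing a splitting}\label{sec:split}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Q$ be a compact oriented manifold of dimension $8m$, where $m\geq2$. An $m$-tuple $r$ in the group $\Map(Q,G)$ is a map $Q\to G^m$ between manifolds of the same dimension. Suppose that $r(\pd Q)$ misses $Z^m$. Then $r$ has a degree $\deg(r,\varepsilon)$ over each point $\varepsilon\in Z^m$. We call $\varepsilon\mapsto\deg(r,\varepsilon)$ the \emph{degree function} of $r$.

\begin{lemma}\label{lem:degree}
Let $r$ be as above.
\begin{enumerate}
\item If $r'$ is AC-equivalent to $r$ in $\Map(Q,G)$, then $r'(\pd Q)$ misses $Z^m$, and the degree function of $r'$ is constant if and only if that of $r$ is.
\item If $r_1(\pd Q)$ misses $Z$ and $r_2(\pd Q)$ misses some $\zeta\in Z$, then the degree function of $r$ is constant.
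\end{enumerate}
\end{lemma}

\begin{proof}
Permuting, multiplying, or inverting entries composes $r$ with a diffeomorphism of $G^m$ that permutes $Z^m$. This changes the degree function by a permutation and an overall sign. For conjugation, note that $\deg(r,\varepsilon)$ is the intersection number of the graph of $r$ with $Q\X\{\varepsilon\}$ in $Q\X G^m$. Conjugating one coordinate by $w\in\Map(Q,G)$ is an orientation-preserving homeomorphism of $Q\X G^m$ that fixes $Q\X Z^m$ pointwise. So it does not change the degree function. This proves (1).

For (2), the set $\{t\in G^m:t_1\in Z\text{ or }t_2=\zeta\}$ is connected, contains $Z^m$, and misses $r(\pd Q)$. The degree is constant on any such set.
\end{proof}

A representation $\pi\to G$ is \emph{noncentral} if its image does not lie in $Z$. It is \emph{rigid} if its conjugacy class is open in $\Hom(\pi,G)$. Representations of finite groups are rigid, because nearby representations have the same character.

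\begin{theorem}\label{thm:general}
Let $J$ be a framed knot of tunnel number at most one. Suppose that $M_J$ is irreducible and that $\pi_1(M_J)$ has a rigid noncentral representation $\psi$ to $\SU(3)$. Then there are a 0-framed knot $L_0$ and a framed two-component link $L$ such that $X_L\cong X_{L_0}\natural X_J$, but $L$ is not stably equivalent to any split two-component link.
\end{theorem}

\begin{proof}
Choose an admissible surface of genus two, with associated presentation $\langle h_1,h_2\mid R_1,R_2\rangle$ of $\pi_1(M_J)$. Let $c=(c_1,c_2)=(\psi(h_1),\psi(h_2))\in G^2$, and let $\mathcal O\subset G^2$ be its orbit under simultaneous conjugation.

\smallskip
\emph{The link.}
Consider the compact set
\[ \mathcal Z=\{t\in G^2: R_1(t),R_2(t)\in Z\}. \]
The subset $\Hom(\pi_1(M_J),G)$ is open in $\mathcal Z$, so by rigidity $\mathcal O$ is open in $\mathcal Z$. Choose a closed tubular neighborhood $T$ of $\mathcal O$ in $G^2$ with $T\cap\mathcal Z=\mathcal O$. Let $N=\pd T$, with the trivial bundle, and let $b_1,b_2\colon N\to G$ be the coordinate projections.

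We claim that the $b_i$ are nullhomotopic. Since $T$ deformation retracts to $\mathcal O$, it suffices to show that each conjugacy class is nullhomotopic in $G$. This is clear for a central class. A noncentral element of $\SU(3)$ has the form $\exp\xi$, with $\xi\in\su(3)$ fixed by its centralizer. Then $w\exp(s\xi)w^{-1}$, for $0\leq s\leq1$, defines a nullhomotopy of its class.

Thus $b=(b_1,b_2)$ is a tuple in $\Gamma$. Since $N$ misses $\mathcal Z$, the tuple $(R_1(b),R_2(b))$ is noncentral on $N$. Let $u\in\Gamma$ be a noncentral constant. Apply Proposition~\ref{prop:group} with $A=A'=N$. We obtain a finitely generated perfect group $\Pi\leq\Gamma$, containing $b$ and $u$, which is normally generated by $(R_1(b),R_2(b))$ and also by $u$.

Proposition~\ref{prop:realize} and Lemma~\ref{lem:trace} now give a 0-framed knot $L_0$, a link $L$ with $X_L\cong X_{L_0}\natural X_J$, and a surjection $\rho\colon\pi_1(M_{L_0})\to\Pi$. Write $A_0=\pi_1(M_{L_0})$ and $A_1=\pi_1(M_J)$. Since $\Pi$ is perfect and nontrivial, $L_0$ is knotted, so $M_{L_0}$ is irreducible~\cite{Gabai}. Therefore $A_0$ and $A_1$ are both nontrivial, freely indecomposable, and not infinite cyclic~\cite{Hempel}.

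\smallskip
\emph{The degree function of $L$.}
For $k\geq0$, let $Q=T\X G^k$, so that $\pd Q=N\X G^k$. Define
\[ \mathrm{ev}\colon A_0*A_1*F_k\to\Map(\pd Q,G) \]
by using $\rho$ on $A_0$, the constant maps given by $\psi$ on $A_1$, and the coordinates of $G^k$ on $F_k$. At every point of $\pd Q$, the resulting representations of $A_0$ and of $A_1$ are both noncentral. Moreover, every map in the image of $\mathrm{ev}$ extends over $Q$, because the elements of $\Pi$ are nullhomotopic on $N$.

By Lemma~\ref{lem:trace}(2), the tuple $\mathrm{ev}(m(L),x)$ is the restriction to $\pd Q$ of the embedding
\[ r\colon T\X G^k\to G^{2+k},\qquad r(t,z)=(t_1c_1^{-1},\,t_2c_2^{-1},\,z). \]
For $\varepsilon\in Z^2$, the point $\varepsilon c$ lies in $\mathcal Z$, and hence not in $N$. So the degree function of $r$ is defined. The degree over $(\varepsilon,1,\dots,1)$ is $\pm1$ if $\varepsilon c\in\mathcal O$, and is $0$ otherwise.

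The first case occurs for $\varepsilon=1$. Since $H_1(M_J)$ is cyclic, not every $\varepsilon\in Z^2$ satisfies both relations $R_j(\varepsilon)=1$. If $R_j(\varepsilon)\neq1$, then $R_j(\varepsilon c)\neq1$, so $\varepsilon c\notin\mathcal O$. Thus the degree function of $r$ is not constant.

\smallskip
\emph{The degree function of a split link.}
Suppose that $L$ is stably equivalent to a split link $C_1\sqcup C_2$ with meridians $\mu_1$ and $\mu_2$. Apply Lemma~\ref{lem:AC} with $j=j'=0$. Comparing the lengths of the tuples gives $k=k'$. So there is an isomorphism
\[ \varphi\colon\pi_1(M_{C_1})*\pi_1(M_{C_2})*F_k\to A_0*A_1*F_k \]
such that $\varphi(\mu_1,\mu_2,x')$ is AC-equivalent to $(m(L),x)$.

By the uniqueness of the Grushko decomposition, $\pi_1(M_{C_1})$ and $\pi_1(M_{C_2})$ have exactly two indecomposable free factors between them, and $\varphi$ takes these to conjugates of $A_0$ and $A_1$. The element $\mu_i$ normally generates $\pi_1(M_{C_i})$. If this group is nontrivial, then the normal closure of $\varphi(\mu_i)$ contains $A_0$ or $A_1$, so $\mathrm{ev}\,\varphi(\mu_i)$ takes no central value. If the group is trivial, then $\mathrm{ev}\,\varphi(\mu_i)$ is identically $1$. The two groups are not both trivial. After renumbering, $\mathrm{ev}\,\varphi(\mu_1)$ misses $Z$, and $\mathrm{ev}\,\varphi(\mu_2)$ misses some element of $Z$.

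Finally, take the AC moves leading from $(m(L),x)$ to $\varphi(\mu_1,\mu_2,x')$. Apply $\mathrm{ev}$, extend each conjugator over $Q$, and perform the resulting moves on $r$. We obtain a tuple $r'$ in $\Map(Q,G)$ that restricts to $\mathrm{ev}\,\varphi(\mu_1,\mu_2,x')$ on $\pd Q$. Its degree function is nonconstant by Lemma~\ref{lem:degree}(1) and constant by Lemma~\ref{lem:degree}(2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The trefoil has tunnel number one, and its 0-surgery is irreducible, with
\[ \pi_1(M_J)=\langle v,w\mid v^2=w^3=(vw^{-1})^6\rangle. \]
Let $\psi(v)=\diag(1,-1,-1)$, and let $\psi(w)$ be a cyclic permutation matrix. Then $\psi(vw^{-1})$ has order three, and $\psi$ is an irreducible representation onto the tetrahedral group.

Any representation near $\psi$ is irreducible. It therefore sends the central element $v^2$ to an element of $Z$ near $1$, which must be $1$. The eigenvalues of $vw^{-1}$ are then sixth roots of unity close to the cube roots of unity, so $(vw^{-1})^3$ is also sent to $1$. Thus every nearby representation factors through the finite $(2,3,3)$ triangle group, and $\psi$ is rigid.

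Theorem~\ref{thm:general} now applies. Since $H_1(M_L)\cong\Z^2$, the linking matrix of $L$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} for $|p|\geq2$]
Here $M_J$ is a lens space with fundamental group $\Z/p$. Sending a generator to $\diag(e^{2\pi i/p},e^{-2\pi i/p},1)$ defines a rigid noncentral representation, so Theorem~\ref{thm:general} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Hopf pairs}\label{sec:hopf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Lemma~\ref{lem:AC}, each Hopf pair contributes a trivial entry to the tuple of meridians. To find an obstruction that survives such entries, we use a bundle whose Euler class has a large nonzero power. Fix $n\geq1$.

Let $\Lambda=(\Z/3)^2$ act on $G$ through conjugation by $\diag(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$, and by a cyclic permutation matrix. The complexification of $\su(3)$ is the sum of the eight nontrivial characters of $\Lambda$. Hence $\su(3)$ is a sum of four real planes, on which $\Lambda$ acts by $\chi_1$, $\chi_2$, $\chi_1\chi_2$, and $\chi_1\chi_2^{-1}$, for a basis $\chi_1,\chi_2$ of the character group. Let $V_1$ and $V_2$ be the first two planes, and let $y_i\in H^2(B\Lambda;\F_3)$ be the first Chern class of $\chi_i$. The Euler class of $\su(3)$ is
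\[ e=\pm\,y_1y_2(y_1^2-y_2^2). \]

The group $\Lambda$ acts freely on the product of unit spheres
\[ \widetilde N=S(V_1^{2n+1})\X S(V_2^{6n+1}). \]
The quotient $N$ is a product of two lens spaces. In $H^*(N;\F_3)$, we have $y_1^{2n+1}=0$, and so
\begin{equation}\label{eq:euler}
e^{2n}=y_1^{2n}y_2^{6n}\neq0.
\end{equation}
Let $\Gamma$ be the group of Section~\ref{sec:gauge} for the bundle $\widetilde N\X_\Lambda G\to N$. Its elements are equivariant maps $\widetilde N\to G$. An element of $\Gamma*F_k$ therefore defines an equivariant map $\widetilde N\X G^k\to G$, by evaluating $x_i$ at the $i$th coordinate of $G^k$.

\begin{lemma}\label{lem:zero}
Let $r$ be a $(2n+k)$-tuple in $\Gamma*F_k$ whose image in $F_k$ is $(1^{2n},x)$. Then there is a point of $\widetilde N\X G^k$ at which every entry of $r$ equals $1$.
\end{lemma}

\begin{proof}
Write each entry as a word, and move each letter from $\Gamma$ along a path to $1$. This gives an equivariant homotopy from $r\colon\widetilde N\X G^k\to G^{2n+k}$ to the map $r_0(y,z)=(1^{2n},z)$.

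Let $\theta\in H^8_\Lambda(G;\F_3)$ be the image of the equivariant Thom class of the fixed point $1\in G$. It restricts to $e$ at that point. The cross product $\Theta=\theta\X\dots\X\theta$ on $G^{2n+k}$ is the image of the Thom class of $(1,\dots,1)$, so it vanishes on the complement of this point. If $r$ missed the point, we would have $r^*\Theta=0$. However,
\[ r^*\Theta=r_0^*\Theta=e^{2n}\cdot\theta^{\X k}. \]
Integrating over the fiber of $\widetilde N\X_\Lambda G^k\to N$ sends this class to $e^{2n}$, which is nonzero by~\eqref{eq:euler}.
\end{proof}

\begin{proposition}\label{prop:spare}
There is a finitely generated perfect group $\Pi$, with normally generating tuples $u=(u_1,\dots,u_n)$ and $b=(b_1,\dots,b_{n+1})$, such that the following holds for every $k\geq0$. No tuple in $\Pi*F_k$ that is AC-equivalent to $(b,1^{n-1},x)$ contains $u$ as a subtuple.
\end{proposition}

\begin{proof}
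Write the points of $S(V_1^{2n+1})$ as $(v,v')$, with $v\in V_1^n$ and $v'\in V_1^{n+1}$. The closed sets $A=\{|v|\geq|v'|\}$ and $A'=\{|v'|\geq|v|\}$ cover $N$. For small $\delta>0$, define elements of $\Gamma$ by
\[ u_i=\exp(\delta v_i),\qquad b_j=\exp(\delta v'_j). \]
Then $u$ is noncentral on $A$, and $b$ is noncentral on $A'$. Let $H$ be the group given by Proposition~\ref{prop:group}, and set
\[ \Pi=H/H_AH_{A'}. \]
This group is finitely generated and perfect, and the images of $u$ and of $b$ each normally generate it.

Let $s=(b,1^{n-1},x)$, a tuple of length $2n+k$ in $H*F_k$. Suppose that its image in $\Pi*F_k$ is AC-equivalent to a tuple containing $u$. Lift the latter tuple to $H*F_k$ so that it contains $u$, and lift the moves leading from it to the image of $s$. We obtain a tuple $r$ in $H*F_k$ that has the same image as $s$, and whose normal closure contains $u_1,\dots,u_n$. In particular, there is no point over $A$ at which all entries of $r$ equal $1$.

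The kernel of $H*F_k\to\Pi*F_k$ is the product of the normal closures $\nc{H_{A'}}$ and $\nc{H_A}$. So we may write
\[ r_i=s_i\,\nu_i'\,\nu_i,\qquad \nu_i'\in\nc{H_{A'}},\quad \nu_i\in\nc{H_A}. \]
Define $\hat r_i=s_i\nu_i'$. Over $A$, each $\nu_i$ evaluates to $1$, so $\hat r$ agrees with $r$. Over $A'$, each $\nu_i'$ evaluates to $1$, so $\hat r$ agrees with $s$, which contains $b$. Thus there is no point of $\widetilde N\X G^k$ at which all entries of $\hat r$ equal $1$. But the image of $\hat r$ in $F_k$ is $(1^{2n},x)$, contradicting Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $\Pi$, $u$, and $b$ from Proposition~\ref{prop:spare}, and take the genus $n+1$ diagram for $J$ in Lemma~\ref{lem:trace}(3). Since $\pi_1(M_J)$ is trivial, the elements $R_j(b)$ have the same normal closure as $b$, namely $\Pi$. Proposition~\ref{prop:realize} and Lemma~\ref{lem:trace} give links $L$ and $L_0$ satisfying (1), and a surjection $\rho\colon\pi_1(M_L)\to\Pi$ with $\rho(m(L))=b$.

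For (2), we prove a slightly stronger statement. Let $L'\subset S^3$ be a link with $\ex(L')=\ex(L)$ that has a nonempty split sublink with surgery $S^3$. We claim that $L'$ cannot be obtained from $L$ by moves (a)--(d) through diagrams of excess at most $\ex(L)+n-1$. This implies (2), because a diagram in $Y_l$ that is weakly equivalent to $L$ has excess $\ex(L)+l$.

Suppose that such a sequence of moves exists. The meridians of the split sublink are nullhomotopic in $M_{L'}$, so the tuple $(m(L'),1^{n-1},x')$ has at least $n$ trivial entries. Apply Lemma~\ref{lem:AC} with $j=j'=n-1$, followed by $\rho*\mathrm{id}$. We find that $(b,1^{n-1},x)$ is AC-equivalent in $\Pi*F_k$ to a tuple with $n$ trivial entries. The other entries of that tuple normally generate $\Pi*F_k$. Further AC moves therefore replace the trivial entries with $u_1,\dots,u_n$, contradicting Proposition~\ref{prop:spare}.
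\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} for $p=\pm1$]
Take $n=1$ in Theorem~\ref{main3}, and let $K=L_0$. The group $\Pi$ is perfect, and it is nontrivial by Proposition~\ref{prop:spare}. So $K$ is knotted, and $M_L=M_K$ is irreducible~\cite{Gabai}. If $L$ were stably equivalent to a split link $C_1\sqcup C_2$, then $M_{C_1}\#M_{C_2}\cong M_K$ by the uniqueness of prime decompositions. One of the $M_{C_i}$ would then be $S^3$, contradicting Theorem~\ref{main3}(2).
\end{proof}

\begin{corollary}\label{cor:blowup}
The $(n+1)$-component links $L$ and $L_0\sqcup J$ of Theorem~\ref{main3} have diffeomorphic traces, but every sequence of handleslides, blow-ups, and blow-downs between them contains a link with at least $2n+1$ components.
\end{corollary}

\begin{proof}
These moves preserve the surgered manifold. If every link in the sequence had at most $2n$ components, then every excess would be at most $\ex(L)+n-1$. This was ruled out in the proof of Theorem~\ref{main3}.
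\end{proof}

The argument of Section~\ref{sec:split} does not apply to the 0-framed unknot. In that case $\Hom(\pi_1(M_J),G)=G$, and no representation is rigid. This leaves the following question.

\begin{question}
Is there a two-component link $L$ with $X_L\cong X_K\natural(S^2\X D^2)$, for some 0-framed knot $K$, that is not stably equivalent to a split two-component link?
\end{question}

An example in which $K$ is the unknot would disprove the stable GPRC.

\end{document}
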